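# The Keller–Segel system on the hyperbolic plane: a trichotomy for arbitrary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all nonnegative finite-mass solutions of the parabolic–elliptic Keller–Segel system on the hyperbolic plane, with no symmetry, moment or entropy assumption. A solution either blows up in finite time, or decays exactly like the heat kernel, or concentrates mass $8\pi$ at a single point in infinite time while the remaining mass escapes. The first two behaviours are stable in $L^1$. Only decay occurs for $M\le 8\pi$, and all three occur for every $M>8\pi$. We also enlarge the blow-up region of Maheux and Pierfelice. The new moment threshold is asymptotically optimal as $M\downarrow8\pi$, and optimal up to a logarithm as $M\to\infty$.

## 1. Introduction

Let $\mathbb H$ be the hyperbolic plane of curvature $-1$, with distance $d$ and origin $o$. We study
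$$
n_t=\Delta n-\operatorname{div}(n\nabla c),\qquad c=G*n,\qquad G(x,y)=-\frac1{2\pi}\log\tanh\frac{d(x,y)}2, \tag{KS}
$$
with $0\le n_0\in L^1(\mathbb H)$ and $M=\int n_0>0$. A sensitivity $\chi$ is restored by replacing $n$ with $\chi n$. Let $T\in(0,\infty]$ be the maximal existence time, and put
$$
p(x)=\cosh d(o,x)-1,\qquad I(t)=\int p\,n(t).
$$

### Previous results

Maheux and Pierfelice [MP] proved local well-posedness in $L^1$ and the following two theorems.

* If $M<8\pi$ and $I(0)<\infty$, then $T=\infty$.
* If $M>8\pi$ and $I(0)<\lambda_{MP}(M):=M\big(\sqrt{M/8\pi}-1\big)$, then $T<\infty$.

They left open the case $M>8\pi$ with larger moment, and their theorems do not cover $M=8\pi$. To my knowledge these are the best large-data results for (KS). Later work on hyperbolic spaces [X1, X2] concerns periodic and almost periodic mild solutions.

On $\mathbb R^2$, a solution is global if and only if $M\le8\pi$ [BDP, W]. Solutions with $M=8\pi$ and finite second moment concentrate in infinite time [BCM], and Buseghin and Collot [BC] recently determined their precise dynamics. On $\mathbb H$ the picture is different, both at and above the critical mass.

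### New results

**Theorem 1 (trichotomy).** Every solution of (KS) has exactly one of the following behaviours.

* **(B) Blow-up.** $T<\infty$.
* **(D) Dispersion.** $T=\infty$, and for some $C=C(n_0)$ and all $t\ge1$,
$$C^{-1}t^{-3/2}e^{-t/4}\le\|n(t)\|_\infty\le Ct^{-3/2}e^{-t/4}.$$
* **(C) Concentration at one point.** $T=\infty$, and there is $a\in\mathbb H$ such that for every $r>0$,
$$\int_{B_r(a)}n(t)\to8\pi,\qquad \sup_{\mathbb H\setminus B_r(a)}n(t)\to0\qquad(t\to\infty).$$

Both (B) and (C) require $M>8\pi$. In particular, every solution with $M\le8\pi$ is global and satisfies (D).

**Theorem 2 (moment threshold).** Let $M>8\pi$ and
$$\lambda(M)=M\Big(\frac M{8\pi}-1\Big)=\Big(1+\sqrt{M/8\pi}\Big)\lambda_{MP}(M).$$

1. If $I(0)\le\lambda(M)$, then $T<\infty$. If the inequality is strict, then $T\le\frac12\log\frac{\lambda(M)}{\lambda(M)-I(0)}$.
2. Let $\Lambda(M)\ge\lambda(M)$ be the infimum of $I(0)$ over global solutions of mass $M$. Then $\Lambda(M)/\lambda(M)\to1$ as $M\downarrow8\pi$, and $\Lambda(M)/\lambda(M)=O(\log M)$ as $M\to\infty$.

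**Theorem 3 (stability and threshold solutions).**

1. The map $n_0\mapsto T\in(0,\infty]$ is continuous for the $L^1$ topology. The data of type (B) and the data of type (D) form open sets.
2. For every $M>8\pi$, all three types occur among smooth compactly supported data of mass $M$.
3. For every radial $f\ge0$ with $\int f=1$ there is $M_*\in(8\pi,\infty)$ such that the datum $Mf$ has type (D) for $M<M_*$, type (C) for $M=M_*$, and type (B) for $M>M_*$.

We do not determine the concentration rate in (C), or the exact order of $\Lambda(M)$ for large $M$.

The proof has three main new ingredients:

* a bounded Lyapunov functional, valid for every mass (Lemma 3);
* an accretion lemma, which says that an atom of mass $8\pi$ cannot survive next to any other mass (Lemma 6);
* a proof that the self-induced velocity of a concentration point is integrable in time (Section 7).

Several other tools come from the Euclidean theory. The symmetrized weak formulation, $\varepsilon$-regularity and the idea of mass quantization go back to Senba and Suzuki [SS, S]. Rearrangements were applied to the system in [DNR], and local moments in [BCKZ]. Lemma 4 uses the rescaling and Liouville method, as in [PQS].

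## 2. Preliminaries

**Local theory.** By [MP, §3] there is a unique maximal mild solution $n\in C([0,T);L^1)$. We use the following standard consequences of that fixed-point construction and of parabolic regularity.

* Mass is conserved, and $n$ is smooth and positive for $t>0$.
* The solution and its derivatives are bounded on $\mathbb H\times[t_1,t_2]$ for $0<t_1<t_2<T$. Bounded data give solutions bounded up to $t=0$.
* If $T<\infty$, then $n$ is unbounded as $t\uparrow T$.
* If $n_0^j\to n_0$ in $L^1$ and $0<t<T$, then $T_j>t$ for large $j$, and $n^j(t)\to n(t)$ in $L^1\cap L^2$.

**Geometry.** A ball of area $s$ has squared perimeter $\mathcal A(s)=s(s+4\pi)$, and balls minimize perimeter. The set $\{p\le\sigma\}$ has area $2\pi\sigma$. We have $|\nabla_xG|=1/(2\pi\sinh d)$, and
$$\|u\|_2\le2\|\nabla u\|_2,\qquad \|u\|_4^2\le C_0\|\nabla u\|_2^2.$$

**Weak formulation.** Let $\varphi$ be smooth, with $\varphi,\nabla\varphi,\nabla^2\varphi$ bounded. Then
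$$
\frac d{dt}\int\varphi n=\int n\Delta\varphi+\frac12\iint\big(\nabla\varphi(x)\cdot\nabla_xG+\nabla\varphi(y)\cdot\nabla_yG\big)n(x)n(y). \tag{1}
$$
For $d(x,y)\le1$ the kernel is bounded by the supremum of $|\nabla^2\varphi|$ on the geodesic from $x$ to $y$. For $d(x,y)>1$ it is bounded by $|\nabla\varphi(x)|+|\nabla\varphi(y)|$. Hence
$$
\Big|\frac d{dt}\int\varphi n\Big|\le C(1+M)\int\|\nabla\varphi\|_{C^1(B_1(x))}\,n(x). \tag{2}
$$

For points $z,w$ of the Poincaré disc, write $\alpha=|z|^2$, $\beta=|w|^2$, and
$$P(z,w)=\operatorname{Re}\frac{1+z\bar w}{1-z\bar w}=1+2\sum_{k\ge1}\operatorname{Re}(z\bar w)^k\ge0.$$
Since $G=-\frac1{2\pi}\log\left|\frac{z-w}{1-z\bar w}\right|$, its Euclidean gradient satisfies
$$-4\pi\, z\cdot\nabla_z G=\frac{\alpha-\beta}{|z-w|^2}+P.$$
For $\varphi=\varphi(\alpha)$ put $\psi=-\frac12(1-\alpha)^2\varphi'$. Then $\Delta\varphi=(1-\alpha)^2(\alpha\varphi''+\varphi')$, and (1) becomes
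$$
\frac d{dt}\int\varphi n=\int n\Delta\varphi+\frac1{8\pi}\iint\Big[\frac{(\psi(\alpha)-\psi(\beta))(\alpha-\beta)}{|z-w|^2}+(\psi(\alpha)+\psi(\beta))P\Big]n(z)n(w). \tag{3}
$$
Integrals over $\mathbb H$ are always taken with respect to hyperbolic area.

## 3. Rearrangements and a Lyapunov functional

Lemmas 1 and 2 hold on $\mathbb H$, and also on $\mathbb R^2$ with $\mathcal A(s)=4\pi s$. We write $u^*(s)$, $s>0$, for the decreasing rearrangement of $u$.

**Lemma 1.** Let $-\Delta c=n\ge0$. Let $u\ge0$ be a classical solution, smooth and integrable in space, of
$$u_t=\Delta u-\operatorname{div}(u\nabla c)+f,$$
with $u,\nabla u,u_t$ bounded. Put
$$k(s,t)=\int_0^su^*=\max_{|E|=s}\int_Eu,\qquad m(s,t)=\sup\Big\{\int_En:\ E\subset\{u>0\},\ |E|\le s\Big\}.$$
Then $k_t$ and $k_{ss}$ are locally bounded for $s>0$, and almost everywhere
$$k_t\le\mathcal A k_{ss}+mk_s+\|f(t)\|_1. \tag{4}$$
In particular, for $u=n$ we have $k_t\le\mathcal Ak_{ss}+kk_s$.

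*Proof.* Symmetrization does not increase Lipschitz constants, so $k_s=u^*$ is locally Lipschitz in $s$. Also $|k_t|\le s\|u_t\|_\infty$.

Put $y=u^*(s,t)$, and choose $E$ of area $s$ with $\{u>y\}\subset E\subset\{u\ge y\}$. We have $k(s,t')\ge\int_Eu(t')$, with equality at $t'=t$. So $k_t=\int_Eu_t$ wherever $k_t$ exists.

Suppose $y>0$ is a regular value. Since $u$ vanishes at infinity, the divergence theorem gives
$$\int_{u>y}u_t=-\int_{u=y}|\nabla u|+y\int_{u>y}n+\int_{u>y}f. \tag{5}$$
The coarea formula gives $\int_{u=y}|\nabla u|^{-1}=-1/k_{ss}$. By the Cauchy–Schwarz and isoperimetric inequalities, $\int_{u=y}|\nabla u|\ge-\mathcal Ak_{ss}$. This proves (4) at such $s$.

The remaining values $y$ form a null set by Sard's theorem, so $k_{ss}=0$ at almost every corresponding $s$. Apply (5) at regular values decreasing to $y$, and drop the negative term. On $\{u=y\}$ we have $u_t=yn+f$ almost everywhere. Adding the two contributions gives $\int_Eu_t\le y\int_En+\|f\|_1$, which is (4). ∎

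**Lemma 2.** Let $u=n$ be a bounded solution on $[t_0,t_1]$, of mass at most $m_0$. Let $U(s,t)\ge0$ be smooth, with $U\ge m_0$ for all $s\ge S$, for some $S$. Suppose $U_t\ge\mathcal AU_{ss}+UU_s$ wherever $U<m_0$. If $k\le U$ at $t_0$, then $k\le U$ on $[t_0,t_1]$.

*Proof.* Let $K=\sup n$ and $z=e^{-K(t-t_0)}(k-U)-\varepsilon$. Then $z_+$ is supported in a compact interval of $s>0$, and vanishes for $t$ near $t_0$. On $\{z>0\}$ we have $U<m_0$. Since
$$kk_s-UU_s=U(k-U)_s+k_s(k-U)$$
and $k_s\le K$, there we have $z_t\le\mathcal Az_{ss}+Uz_s$. Testing with $z_+$ gives $\frac d{dt}\int z_+^2\le C\int z_+^2$. Thus $z_+=0$. Let $\varepsilon\to0$. ∎

Let $\omega$ be the probability density on $(0,\infty)$ proportional to
$$s^N(s+4\pi)^{-N-3/2},\qquad N=M/4\pi.$$
For a solution of (KS), with $k=\int_0^sn^*$, define
$$\mathcal L(t)=\int_0^\infty k(s,t)\,\omega(s)\,ds.$$
Since $n>0$, we have $0<\mathcal L(t)<M$ for $t>0$.

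**Lemma 3.** For $0<t_1<t_2<T$,
$$\mathcal L(t_2)+\int_{t_1}^{t_2}\!\!\int_0^\infty\Big(\frac s2+4\pi\Big)\omega\,n^*\,ds\,dt\le\mathcal L(t_1).$$
Consequently, if $T=\infty$, then
$$\int_1^\infty n^*(s,t)\,dt<\infty\quad\text{for every }s>0,\qquad\int_1^\infty\!\!\int_1^\infty\frac{n^*(s,t)}s\,ds\,dt<\infty. \tag{6}$$

*Proof.* Direct differentiation gives $(\mathcal A\omega)'=(s/2+4\pi+M)\omega$. Multiply $k_t\le\mathcal Ak_{ss}+Mk_s$ by $\omega$ and integrate by parts once. The boundary term $\mathcal A\omega n^*$ vanishes at both ends because $n^*\le M/s$. Finally, (6) follows because $n^*$ decreases in $s$ and $s\omega\asymp s^{-1/2}$ for $s\geq1$. ∎

## 4. Local regularity and dispersion

**Lemma 4.** Given $M$ and $m<8\pi$, there are $\theta\in(0,1)$ and $C$ with the following property. Let $n$ solve (KS) with mass at most $M$. Suppose $0<r\le1$, $r^2\le t_0<T$, and $\int_{B_r(x_0)}n(t_0)\le m$. Then:

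(a) $n(\cdot,t_0)\le Cr^{-2}$ on $B_{\theta r}(x_0)$.

(b) If $t_0+\theta r^2<T$, then
$$n(x_0,t_0)+r|\nabla n(x_0,t_0)|\le C\inf_{B_{\theta r}(x_0)}n(\cdot,t_0+\theta r^2).$$

*Proof.* Fix $m<m_1<m_2<8\pi$. By (2), there is $\delta=\delta(M,m)\le1/2$ such that $B_{r/2}(x_0)$ carries mass at most $m_1$ when $|t-t_0|\le\delta r^2$. We claim that
$$n\le Cr^{-2}\quad\text{on }B_{r/4}(x_0)\times\{t<T:\ |t-t_0|\le\delta r^2/2\}. \tag{7}$$

Suppose (7) fails along a sequence of solutions, at times $t_j'$. Put
$$\varrho(x,t)=\min\Big(\frac r2-d(x,x_0),\ \sqrt{t-t_0+\delta r^2}\Big).$$
Maximize $\varrho^2n$ over $\overline B_{r/2}(x_0)\times[t_0-\delta r^2,t'_j]$. At the maximum point $(x_j,t_j)$, let $\varrho_j$ be the value of $\varrho$ and let $\ell_j=n^{-1/2}$. Then $\varrho_j/\ell_j\to\infty$, and $n\le4\ell_j^{-2}$ on $B_{\varrho_j/2}(x_j)\times[t_j-\varrho_j^2/4,t_j]$.

Rescale distance by $\ell_j^{-1}$, time by $\ell_j^{-2}$ and density by $\ell_j^2$. The metrics converge locally to the Euclidean one. In rescaled units, the drift generated by mass at distance greater than $R$ is at most $M/(2\pi R)$. So the drifts are bounded by $C(1+M)$ on each compact set, for large $j$.

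Interior parabolic and elliptic estimates give a subsequential limit $\tilde n$. By the same tail bound, the drifts converge to the Euclidean drift of $\tilde n$. Thus $\tilde n$ is a classical Keller–Segel solution on $\mathbb R^2\times(-\infty,0]$ with bounded derivatives. It has mass at most $m_1$, and satisfies $\tilde n\le4$ and $\tilde n(0,0)=1$.

For $t_*<0$ put
$$U=\frac{m_2s}{s+b(t)},\qquad b(t)=\frac{m_2-m_1}4+(8\pi-m_2)\Big(1-\frac{m_1}{m_2}\Big)(t-t_*).$$
Then $U(s,t_*)\ge\min(4s,m_1)$. Moreover
$$U_t-4\pi sU_{ss}-UU_s=\frac{m_2s}{(s+b)^2}\Big[(8\pi-m_2)\Big(1-\frac U{m_2}\Big)-b'\Big],$$
which is nonnegative where $U<m_1$. Lemma 2 gives $\|\tilde n(0)\|_\infty\le m_2/b(0)$. Letting $t_*\to-\infty$ gives a contradiction, so (7) holds.

By (7), $|\nabla c|\le C/r$ on $B_{r/8}(x_0)$ at these times. So $n_t=\Delta n-\nabla c\cdot\nabla n+n\cdot n$ is a linear equation whose coefficients are bounded at scale $r$. The interior gradient estimate and the parabolic Harnack inequality give (b). ∎

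**Lemma 5.** If $\|n(t_0)\|_2<1/C_0$ for some $t_0\in(0,T)$, then (D) holds.

*Proof.* For $y=\|n\|_2^2$ we have
$$y'=-2\|\nabla n\|_2^2+\int n^3\le-(2-C_0\sqrt y)\|\nabla n\|_2^2.$$
Hence $y'\le-\frac14(2-C_0\sqrt y)y$ for $t\ge t_0$, and so $y\lesssim e^{-t/2}$.

Small balls therefore carry uniformly small mass. By Lemma 4(a), $T=\infty$ and $n$ is bounded for $t\ge1$. Since $\nabla G\in L^{4/3}$, we have $\|\nabla c\|_\infty\lesssim\|n\|_4$. The local $L^2$–$L^\infty$ estimate for linear parabolic equations now gives
$$\|n\|_\infty+\|\nabla c\|_\infty\lesssim e^{-t/4}.$$
Also $\|\nabla c\|_2\le2\|n\|_2$. So $F=n\nabla c$ satisfies $\|F\|_1+\|F\|_\infty\lesssim e^{-t/2}$.

The heat kernel satisfies [DM]
$$h_t(\rho)\asymp t^{-1}(1+\rho)(1+\rho+t)^{-1/2}e^{-t/4-\rho/2-\rho^2/4t}. \tag{8}$$
Put $\gamma(t)=(1+t)^{-3/2}e^{-t/4}$. For $t\le1$, the operator $e^{t\Delta}\operatorname{div}$ has norm $O(t^{-1/2})$ on $L^1$ and on $L^\infty$ [MP, §3]. By (8) and the semigroup property, it maps $L^1$ to $L^\infty$ with norm $O(\gamma(t))$ for $t\ge1$.

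Since $\gamma(t-s)\le\gamma(t)(1+s)^{3/2}e^{s/4}$, Duhamel's formula gives
$$\|n(t)-e^{(t-\tau)\Delta}n(\tau)\|_\infty\le C\gamma(t)e^{-\tau/8}\qquad(t\ge\tau\ge1). \tag{9}$$
Taking $\tau=1$ proves the upper bound in (D).

For the lower bound, let $\Xi$ be the ground spherical function centred at $o$. It satisfies $\Delta\Xi=-\Xi/4$, $|\nabla\Xi|\le\Xi/2$ and $\Xi\asymp(1+\rho)e^{-\rho/2}$, where $\rho=d(o,\cdot)$. Thus
$$\frac d{dt}\int\Xi n\ge-\Big(\frac14+\|\nabla c\|_\infty\Big)\int\Xi n,$$
so $\int\Xi n(\tau)\gtrsim e^{-\tau/4}$. By (8) and Fatou's lemma,
$$\liminf_{t\to\infty}\gamma(t)^{-1}\big(e^{(t-\tau)\Delta}n(\tau)\big)(o)\gtrsim e^{\tau/4}\int\Xi n(\tau)\gtrsim1,$$
uniformly in $\tau$. Now take $\tau$ large in (9). ∎

## 5. The accretion lemma

**Lemma 6.** Let $n_j$ be solutions of mass at most $M$, all defined on a fixed interval $[0,\tau]$ with $\tau>0$. Suppose $n_j(0)\to\mu$ vaguely and $m:=\mu(\{o\})\ge8\pi$. Then $m=8\pi$, and $\mu$ vanishes on a punctured neighbourhood of $o$.

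*Proof.* For a large integer $q$ put
$$\varphi_a(x)=\operatorname{sech}^{2q}\frac{d(a,x)}2,\qquad J_a=\int\varphi_an.$$
In disc coordinates centred at $a$ we have $\varphi_a=\varphi(\alpha)=(1-\alpha)^q$.

**Step 1: a differential inequality.** Fix $\delta\in(0,1)$. Suppose that, at a given time, $a$ is a critical point of $a\mapsto J_a$ and
$$\int_{\alpha\le\delta}(1-\varphi)n\le1. \tag{10}$$
We claim that for $q\ge q_0(\delta,M)$,
$$\partial_tJ_a\ge q\,(J_a-8\pi-\varepsilon_q),\qquad\varepsilon_q:=qM^2(1-\delta/4)^q. \tag{11}$$

Criticality means $\int z\varphi n=0$. Put
$$h=(1-\alpha)^{q+1},\qquad V=\int\alpha\varphi n,\qquad D=\frac{h(\alpha)-h(\beta)}{\beta-\alpha}=\sum_{i=0}^q(1-\alpha)^i(1-\beta)^{q-i}.$$
Here $\Delta\varphi=q^2\alpha\varphi-q\varphi$ and $\psi=qh/2$. Also $(\alpha-\beta)^2\le|z-w|^2|z+w|^2$. So (3) gives
$$\partial_tJ_a\ge q^2V-qJ_a+\frac q{16\pi}\iint(K_1+K_2+K_3)\,n(z)n(w), \tag{12}$$
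where
$$K_1=h(\alpha)+h(\beta)-(\alpha+\beta)D,\qquad K_2=-2D\,z\cdot w,\qquad K_3=(h(\alpha)+h(\beta))(P-1).$$

*The term $K_1$.* Since $D$ decreases in $\beta$, we have $1-h(\alpha)\ge\alpha D$. Also $1-h\le2(1-\varphi)$. Therefore
$$K_1-2h(\alpha)h(\beta)=2h(\beta)(1-h(\alpha))-2\alpha D\ge-4\alpha D\,(1-\varphi(\beta)).$$

*The term $K_2$.* By criticality, for $0\le i\le q$,
$$\Big|\int z(1-\alpha)^in\Big|=\Big|\int z(1-\alpha)^i\big(1-(1-\alpha)^{q-i}\big)n\Big|\le\int\sqrt\alpha\,(1-\alpha)^i(1-\varphi)n.$$
Using the expansion of $D$, we get
$$\iint K_2\,nn\ge-2\iint\sqrt{\alpha\beta}\,D\,(1-\varphi(\alpha))(1-\varphi(\beta))\,nn.$$

*The term $K_3$.* We have $P-1\ge2z\cdot w-12\alpha$. This follows from the series for $|z|\le1/2$, and from $P\ge0$ otherwise. Moreover $|\int zhn|=|\int z\alpha\varphi n|\le V$. Thus $\iint K_3\,nn\ge-CMV$.

Combining these bounds and using symmetry in $z,w$,
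$$\iint(K_1+K_2+K_3)\,nn\ge2\Big(\int hn\Big)^2-CMV-8\iint_{\alpha\le\beta}R\,(1-\varphi(\beta))\,nn, \tag{13}$$
where $R=D\big[\alpha+\sqrt{\alpha\beta}\,(1-\varphi(\alpha))\big]$.

For $\alpha\le\beta$ we have $D\le2q\varphi(\alpha)$. If $\beta\le4\alpha$, this gives $R\le6q\alpha\varphi(\alpha)$. If $\beta>4\alpha$, we also have $D\le2\varphi(\alpha)/\beta$. Since $1-\varphi(\alpha)\le\sqrt{q\alpha}$, in that case
$$R\le2\alpha\varphi(\alpha)\min(q,1/\beta)\big(1+\sqrt{q\beta}\big)\le4\alpha\varphi(\alpha)\min\big(q,\sqrt{q/\beta}\big).$$

Split the last integral in (13) into the regions $\{\beta\le\delta\}$, $\{\beta>\max(\delta,4\alpha)\}$ and $\{\delta<\beta\le4\alpha\}$. By (10), it is at most
$$6qV+4\sqrt{q/\delta}\,MV+6\varepsilon_q.$$
Finally $\int hn=J_a-V$, so $(\int hn)^2\ge16\pi(J_a-V)-64\pi^2$. Substituting in (12),
$$\partial_tJ_a\ge q(J_a-8\pi)+\Big[\Big(1-\frac3\pi\Big)q^2-C(M,\delta)\,q^{3/2}\Big]V-\frac3\pi q\varepsilon_q.$$
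Since $3<\pi$, this proves (11).

**Step 2: following the best centre.** Choose $r>0$ with $\mu(\overline B_{3r}(o))<m+1/8$. By (2), after decreasing $\tau$, we have for all large $j$ and all $t\le\tau$
$$\int_{B_{2r}(o)}n_j(t)\le m+\tfrac14,\qquad\int_{B_{r/2}(o)}n_j(t)\ge m-\tfrac14.$$
Take $\delta=\tanh^2(r/4)$, so that $\{\alpha\le\delta\}=\overline B_{r/2}(a)$. Take $q\ge q_0$ with $M(1-\delta)^q<1/2$. Define the Lipschitz function
$$J^j(t)=\max_{a\in\overline B_r(o)}\int\varphi_an_j(t).$$

Suppose $J^j(t)\ge m-1/4$. For $a\in\partial B_r(o)$ the integral is less than $1$, so every maximizer is interior, hence critical. At a maximizer, the left side of (10) is at most
$$m+\tfrac14-J^j+M(1-\delta)^q\le1.$$
By (11), $(J^j)'\ge q(J^j-8\pi-\varepsilon_q)$ at almost every time at which $J^j\ge m-1/4$.

We have $\liminf_jJ^j(0)\ge\int\varphi_o\,d\mu\ge m$. If $\int\varphi_o\,d\mu>8\pi+\varepsilon_q$, then for large $j$ the function $J^j$ increases throughout $[0,\tau]$, and $J^j-8\pi-\varepsilon_q$ grows at least by the factor $e^{q\tau}$. Since $J^j\le M$, in all cases
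$$\int\varphi_o\,d\mu-8\pi\le\varepsilon_q+Me^{-q\tau}\le Ce^{-\kappa q},$$
with $C,\kappa>0$ independent of $q$.

In coordinates centred at $o$, the left side is at least
$$m-8\pi+(1-\alpha_0)^q\,\mu(\{0<\alpha\le\alpha_0\}).$$
Choose $\alpha_0>0$ with $1-\alpha_0>e^{-\kappa}$, and let $q\to\infty$. ∎

## 6. Finite-time blow-up

**Proposition 7.** If $T<\infty$, then $n(t)$ converges vaguely as $t\uparrow T$ to a measure $\mu$ with full support and an atom of mass at least $8\pi$. In particular $M>8\pi$.

*Proof.* The limit exists by (2). Apply (2) also to cutoffs $\zeta(d(o,x)/R)$, whose first two derivatives are $O(1/R)$. This shows that the mass outside $B_R(o)$ tends to zero as $R\to\infty$, uniformly for $t<T$.

If $\mu(\{x\})<8\pi$, then some ball about $x$ carries mass at most some $m<8\pi$ for all $t$ near $T$. If this held for every $x$, then Lemma 4(a), compactness and the tail bound would show that $n$ is bounded near $T$. So there is an atom of mass at least $8\pi$.

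There are finitely many such atoms. At any other point $x$, apply Lemma 4(b) with small $r$ and $t_0=t-\theta r^2$, and let $t\uparrow T$. On $B_{\theta r}(x)$, the measure $\mu$ then dominates the constant density $C^{-1}n(x,T-\theta r^2)>0$. ∎

**Proof of Theorem 3(1).** Lower semicontinuity of $T$ is part of the local theory. Suppose $n_0^j\to n_0$ in $L^1$, $T<\infty$, and $T_j>T+\tau$ for some $\tau>0$. By continuous dependence, we can choose $t_j\to T$ from below so slowly that $\|n^j(t_j)-n(t_j)\|_1\to0$. Then $n^j(t_j)\to\mu$ vaguely. Lemma 6, applied at an atom of mass at least $8\pi$, contradicts the full support of $\mu$.

So $T$ is continuous and (B) is open. Type (D) is open by Lemma 5 and continuous dependence. ∎

## 7. Global solutions: proof of Theorem 1

The three types are mutually exclusive, and (B) requires $M>8\pi$ by Proposition 7. Let $n$ be a global solution that does not satisfy (D). We prove that (C) holds and that $M>8\pi$. Throughout, $t$ is large and constants may depend on the solution.

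### Step 1: decay away from concentration

Fix $r\in(0,1]$ and $m<8\pi$. Apply Lemma 4(b) with each radius in $[r/2,r]$, and average over the radius. For $t\geq 1$ this gives
$$\int_{B_r(x)}n(t)\le m\quad\Longrightarrow\quad(n+|\nabla n|)(x,t)\le C\int_t^{t+1}n^*(\theta^2r^2/4,t')\,dt'. \tag{14}$$
By (6), the right side is integrable in $t$ and tends to zero. We write $e(t)$ for any function with these two properties.

Let $Z(t)=\{x:n(x,t)\ge1\}$. If $Z(t_j)$ were empty along some sequence $t_j\to\infty$, then (14) would give $\|n(t_j)\|_\infty\to0$. Hence $\|n(t_j)\|_2\to0$, and Lemma 5 would give (D). So $Z(t)\ne\emptyset$ for all large $t$.

### Step 2: quantization and tracking

Let $t_j\to\infty$, let $g_j$ be isometries, and let $\mu$ be a vague limit of $n(g_j\,\cdot\,,t_j)$. If $\mu(\{x\})<8\pi$, then by (14) these functions tend to zero uniformly near $x$. Otherwise $\mu(\{x\})=8\pi$ by Lemma 6. So every such limit is a finite sum of atoms of mass exactly $8\pi$. This has two consequences.

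**(i)** There is $r_1\in(0,1)$ such that, for large $t$, every ball of radius $r_1$ carries mass less than $9\pi$. Otherwise some limit would have an atom of mass at least $9\pi$.

**(ii)** For each $\varepsilon\in(0,r_1)$, we have $\int_{B_\varepsilon(x)}n(t)\to8\pi$ uniformly over $x\in Z(t)$. Indeed, a limit centred at points of $Z(t_j)$ has an atom at the centre, and by (i) it has no other atom at distance less than $r_1$.

By (i) and (ii), two points of $Z(t)$ are at distance either $o(1)$ or at least $r_1/2$. So $Z(t)$ splits into at most $M/7\pi$ clusters, whose diameters tend to zero.

Fix $r\le r_1/100$. It will be taken small in terms of $r_1$ in Step 5. By (ii) and (2), there is $\tau>0$ such that, for $x\in Z(t)$ and $|t'-t|\le\tau$, the ball $B_{r/200}(x)$ carries mass at least $7\pi$ at time $t'$. It therefore meets $Z(t')$. Thus $Z(t)$ and $Z(t')$ are within Hausdorff distance $r/200$, and the number $\nu\ge1$ of clusters is eventually constant.

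Choose a point in each cluster at the times in $\tau\mathbb N$, and interpolate smoothly along geodesics. We obtain curves $b_1(t),\dots,b_\nu(t)$ of bounded speed such that
$$d(b_i,b_j)\ge r_1/3\quad(i\ne j),\qquad Z(t)\subset\bigcup_iB_{r/10}(b_i(t)),$$
and each of these balls meets $Z(t)$. By (14), used with radius $r/10$,
$$n+|\nabla n|\le e(t)\quad\text{outside }\bigcup_iB_{r/5}(b_i(t)). \tag{15}$$

Let $\chi_i=\zeta(d(x,b_i(t))/r)$, where $0\le\zeta\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $u_i=\chi_in$ and $m_i=\int u_i$. Then $m_i\to8\pi$ by (ii), and
$$\partial_tu_i=\Delta u_i-\operatorname{div}(u_i\nabla c)+f_i,$$
$$f_i=(\partial_t\chi_i-\Delta\chi_i+\nabla\chi_i\cdot\nabla c)\,n-2\nabla\chi_i\cdot\nabla n.$$
On the annulus $r\le d(x,b_i)\le2r$ the drift $\nabla c$ is bounded, because $n\le1$ within distance $r/2$ of it. So (15) gives $\|f_i(t)\|_1\le e(t)$.

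### Step 3: third moments are integrable in time

Apply Lemma 1 to $u_i$. By (i), $m(s,t)\le9\pi$. Multiply (4) by $s^{3/2}$ and integrate over $(0,S)$, where $S>|B_{2r}|$. Since $(\mathcal As^{3/2})'\ge10\pi s^{3/2}$ and $u_i^*(S)=0$,
$$\frac d{dt}\int_0^Sk\,s^{3/2}ds\le-\pi\int_0^Su_i^*\,s^{3/2}ds+e(t).$$
Therefore
$$\int^\infty\!\!\int_0^\infty u_i^*(s,t)\,s^{3/2}\,ds\,dt<\infty. \tag{16}$$

We now convert (16) into a bound for an actual moment. Fix $t$. Let $\ell$ be the smallest radius for which some ball $B_\ell(b)$, with $b\in\overline B_r(b_i(t))$, carries $n$-mass $6\pi$, and fix such a $b$. By (ii), $\ell\to0$. The ball $B_\ell(b)$ meets $Z(t)$, so $d(b,b_i)\le r/5$ for large $t$.

For $x\in B_{r/5}(b_i)$, let $\rho=\rho(x)$ be the largest power of $2$ not exceeding $\frac12\max(\ell,d(x,b))$. Then $d(x,b)\le4\rho$. Moreover $B_\rho(x)$ carries mass at most $6\pi$:

* If $d(x,b)\le2\ell$, then $\rho\le\ell$, and this follows from the minimality of $\ell$.
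* Otherwise $B_\rho(x)$ and $B_\ell(b)$ are disjoint subsets of $B_{r_1}(b_i)$, and it follows from (i).

Since $b_i$ has bounded speed, there is a fixed $\rho_0>0$ such that $\chi_i(\cdot,t+\theta\rho^2)=1$ on $B_{\theta\rho}(x)$ whenever $\rho\le\rho_0$. For such $\rho$, Lemma 4(b) gives
$$n(x,t)\le C\,u_i^*(\theta^2\rho^2,\ t+\theta\rho^2).$$
For $\rho>\rho_0$, (14) with radius $\rho_0$ gives $n(x,t)\le e(t)$. Together with (15), we obtain
$$\int d(x,b)^3u_i(x,t)\le e(t)+C\sum_{\rho\in2^{\mathbb Z},\ \rho\le\rho_0}\rho^5\,u_i^*(\theta^2\rho^2,\ t+\theta\rho^2). \tag{17}$$

The right side of (17) is integrable in time. To see this, integrate each term and translate $t$. Then use (16) together with
$$\sum_\rho\rho^5u_i^*(\theta^2\rho^2,t)\le C\int_0^\infty u_i^*(s,t)\,s^{3/2}ds,$$
which holds because $u_i^*$ is decreasing.

### Step 4: motion of the barycentres

Realize $\mathbb H$ as the upper sheet of $\{\langle x,x\rangle=-1\}$ in Minkowski space. Then $\cosh d(x,y)=-\langle x,y\rangle$, $\Delta x=2x$, and
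$$\nabla_xG=\frac{v_{xy}}{2\pi\sinh d},\qquad v_{xy}=\frac{y-x\cosh d}{\sinh d}.$$
Here $v_{xy}$ is the unit vector at $x$ pointing to $y$. Let $\Pi_\xi$ be the orthogonal projection onto $T_\xi\mathbb H$, so that $|\Pi_\xi x|=\sinh d(x,\xi)$. Define
$$X_i=\int x\,u_i,\qquad|X_i|=\sqrt{-\langle X_i,X_i\rangle},\qquad\xi_i=X_i/|X_i|.$$
We have $m_i\le|X_i|\le2m_i$, and $\xi_i\in\overline B_{2r}(b_i)$ by convexity.

For the point $b$ of Step 3,
$$\sinh d(\xi_i,b)=\frac{|\Pi_bX_i|}{|X_i|}\le C\int d(x,b)\,u_i.$$
By Hölder's inequality and (17), the function
$$\Theta_i(t):=\int d(x,\xi_i)^3u_i$$
is therefore integrable in time.

The equation for $u_i$ gives
$$X_i'=2X_i+\int u_i\nabla c+\int xf_i,\qquad\xi_i'=\frac{\Pi_{\xi_i}X_i'}{|X_i|}.$$
Write $n=u_0+u_1+\dots+u_\nu$, which defines $u_0\geq0$, and split $\nabla c$ accordingly.

By symmetrization, the self-interaction is
$$
\begin{aligned}
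\iint\nabla_xG\;u_i(x)u_i(y)&=-\frac1{4\pi}\iint\frac{x+y}{1+\cosh d}\,u_iu_i\\
&=-\frac{m_i}{4\pi}X_i+\frac1{8\pi}\iint(x+y)\tanh^2\frac d2\;u_iu_i.
\end{aligned}
$$
The projection $\Pi_{\xi_i}$ annihilates $X_i$, and the projection of the last term is $O(\Theta_i)$.

The decreasing rearrangement of $|\nabla_xG(x,\cdot)|$ is $\mathcal A^{-1/2}$. By the Hardy–Littlewood inequality and (15),
$$\|\nabla G*u_0\|_\infty\le\int_0^\infty u_0^*\,\mathcal A^{-1/2}ds\le e(t)+\int_1^\infty\frac{n^*(s,t)}s\,ds.$$
This is integrable in time by (6). We conclude that
$$\xi_i'=\frac1{|X_i|}\sum_{j\ne i,\ j\ge1}\iint\frac{\Pi_{\xi_i}v_{xy}}{2\pi\sinh d(x,y)}\,u_i(x)u_j(y)+E_i,\qquad\int^\infty|E_i|\,dt<\infty. \tag{18}$$

### Step 5: there is only one cluster

Suppose $\nu\ge2$. Let $R(t)=\max_i\cosh d(o,\xi_i(t))$, and let $i$ attain the maximum. For $j\ne i$ put $d_{ij}=d(\xi_i,\xi_j)\ge r_1/4$. Then
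$$-\langle o,v_{\xi_i\xi_j}\rangle\le R\,\frac{1-\cosh d_{ij}}{\sinh d_{ij}}\le-R\tanh(r_1/8).$$

For $x\in\operatorname{supp}u_i$ and $y\in\operatorname{supp}u_j$,
$$\Pi_{\xi_i}v_{xy}=\frac{\sinh d(\xi_i,y)}{\sinh d(x,y)}\,v_{\xi_iy}-\coth d(x,y)\,\Pi_{\xi_i}x=v_{\xi_i\xi_j}+O(r/r_1),$$
with an absolute implied constant. Also $|\langle o,v\rangle|\le R|v|$ for $v\in T_{\xi_i}\mathbb H$. So, for $r$ small enough in terms of $r_1$,
$$-\langle o,\Pi_{\xi_i}v_{xy}\rangle\le-\tfrac12R\tanh(r_1/8).$$
By (18), there is $\kappa>0$ such that almost everywhere
$$(\log R)'\le\sum_l|E_l|-\kappa\sum_{j\ne i}\frac1{\sinh(d_{ij}+8r)}.$$
Dropping the negative term shows that $R$ is bounded. Hence the $d_{ij}$ are bounded, and the negative term stays bounded away from zero. Then $\log R\to-\infty$, which contradicts $R\ge1$.

### Step 6: conclusion

Thus $\nu=1$. By (18), $|\xi_1'|$ is integrable, so $\xi_1(t)$ converges to some $a\in\mathbb H$. By (ii) and $m_1\to8\pi$, all but $o(1)$ of the mass of $u_1$ lies within $o(1)$ of the single cluster $Z(t)$. Hence $Z(t)\to\{a\}$. Now (14) and (ii) give (C).

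Finally, (C) gives $\liminf_{t\to\infty}\int_0^sn^*\ge8\pi$ for every $s>0$. By Fatou's lemma and Lemma 3,
$$8\pi\le\lim_{t\to\infty}\mathcal L(t)\le\mathcal L(1)<M.\qquad∎$$

## 8. Proof of Theorem 2

**Part 1.** Let $p_R=R\zeta(p/R)$, where $\zeta$ is smooth and concave, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. For $R\ge1$,
$$\|\nabla p_R\|_{C^1(B_1(x))}\le C(1+p_R(x)).$$
By (2) and Gronwall's lemma, $I$ is locally bounded on $[0,T)$. Dominated convergence then extends (1) and (3) to $\varphi=p$.

In the disc, $p=2\alpha/(1-\alpha)$, so $\psi=-1$ and $\Delta p=2p+2$. Expanding $P$ in (3) gives the exact identity
$$I'=2I+2M-\frac{M^2}{4\pi}-\frac1{2\pi}\sum_{k\ge1}\Big|\int z^kn\Big|^2. \tag{19}$$
The expansion is justified because $\sum_k(\int|z|^kn)^2\le M\int(1-|z|)^{-1}n<\infty$.

Hence $I'\le2(I-\lambda(M))$, and
$$0\le I(t)\le\lambda(M)-(\lambda(M)-I(0))e^{2t}.$$
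This proves the strict case. If $I(0)=\lambda(M)$, then $I$ stays bounded, so no mass can escape to infinity. This excludes (D). It also excludes (C), since $M>8\pi$. By Theorem 1, $T<\infty$.

**Part 2.** Let $U$ be smooth and increasing on $[0,\infty)$, with $U(0)=0$ and
$$\sigma(\sigma+2)U''+2UU'\le0. \tag{20}$$
For $\sigma_0>0$, take the bounded, radially decreasing datum $n_0=2U'(p)\mathbf 1_{\{p\le\sigma_0\}}$. It has
$$M=4\pi U(\sigma_0),\qquad I(0)=4\pi\int_0^{\sigma_0}\sigma U'\,d\sigma.$$
Lemma 2 applies with the stationary supersolution $4\pi U(s/2\pi)$. It gives $\|n(t)\|_\infty\le2U'(0)$, so the solution is global.

*Large mass.* Take $\vartheta=1/\log M$ and $U=\frac\vartheta2\big((1+\sigma)^{1-\vartheta}-1\big)$. Then $U''/U'=-\vartheta/(1+\sigma)$ and $2U\le\vartheta\sigma$, so (20) holds. The equation $4\pi U(\sigma_0)=M$ gives $\sigma_0\le CM\log M$. Thus
$$\Lambda(M)\le M\sigma_0\le CM^2\log M.$$

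*Mass near $8\pi$.* Let $v$ be the radial solution of $-\Delta v=e^v$ with $e^{v(o)}=2\gamma$. It is decreasing, and hence exists on all of $\mathbb H$. The function $U(\sigma)=\frac1{4\pi}\int_{p\le\sigma}e^v$ satisfies (20) with equality, and $U'(0)=\gamma$. Integrating the equation gives
$$\sigma(\sigma+2)U'=U(2-U)+2\int_0^\sigma sU'(s)\,ds. \tag{21}$$
Take $\sigma_0=1$, and denote the mass and moment by $M_\gamma$ and $I_\gamma$. At $\sigma=1$, (21) reads
$$I_\gamma=\lambda(M_\gamma)+6\pi U'(1). \tag{22}$$

By (21), $U/(2-U)\ge\gamma\sigma/(\sigma+2)$ as long as $U<2$. So $\liminf_{\gamma\to\infty}U(\sigma)\ge2$ for each $\sigma>0$. The equation also gives
$$\frac{U'(\sigma)}{U'(1)}=\exp\int_\sigma^1\frac{2U(s)}{s(s+2)}\,ds. \tag{23}$$
By Fatou's lemma,
$$\liminf_{\gamma\to\infty}\frac{I_\gamma}{U'(1)}\ge4\pi\int_0^1\sigma\Big(\frac{\sigma+2}{3\sigma}\Big)^2d\sigma=\infty.$$
By (22), $\lambda(M_\gamma)/I_\gamma\to1$. In particular $M_\gamma>8\pi$ for large $\gamma$.

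It remains to show that $M_\gamma\to8\pi$. From $\lambda(M_\gamma)\le I_\gamma\le M_\gamma$ we get $M_\gamma\le16\pi$. Hence $U'(1)\to0$. By (23), $U'\to0$ uniformly on each interval $[\varepsilon,1]$. So $\limsup I_\gamma\le16\pi\varepsilon$ for every $\varepsilon>0$. Thus $I_\gamma\to0$ and $M_\gamma\to8\pi$.

Since $M_\gamma$ is continuous in $\gamma$, for each large $\gamma_1$ the values $M_\gamma$ with $\gamma\ge\gamma_1$ cover the interval $(8\pi,M_{\gamma_1})$. Therefore $\Lambda(M)/\lambda(M)\to1$ as $M\downarrow8\pi$. ∎

## 9. Proof of Theorem 3(2) and 3(3)

**Part 2.** Fix $M>8\pi$. Among smooth compactly supported data of mass $M$, those with small moment have type (B) by Theorem 2. Those with small $L^2$ norm have type (D) by Lemma 5. The segment joining two such data is connected, so it is not covered by the disjoint open sets (B) and (D). By Theorem 1, it contains a datum of type (C).

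**Part 3.** For a radial solution, $W(\sigma,t)=\frac1{4\pi}\int_{p\le\sigma}n(t)$ satisfies
$$W_t=\sigma(\sigma+2)W_{\sigma\sigma}+2WW_\sigma,\qquad W_\sigma=n/2.$$

If $n_0\le\tilde n_0$ are radial, then $W\le\tilde W$ while both solutions exist. For bounded data this follows from the proof of Lemma 2, because $4\pi\tilde W\to\tilde M\ge M$ as $\sigma\to\infty$, locally uniformly in time. The general case follows by truncating the data and using continuous dependence.

By symmetry, the atom in Proposition 7 and the point $a$ in (C) can only be $o$. So if $\tilde n$ is global, then $n$ is global, and if $\tilde n$ has type (D), then $n$ has type (D).

For large $M$ the datum $Mf$ has type (B). Indeed, it dominates $Mf\mathbf 1_{B_R(o)}$, where $R$ is fixed with $\int_{B_R(o)}f>0$. Theorem 2 applies to this datum for large $M$, since $\lambda$ is quadratic in the mass.

By Theorem 1 and openness, there are $8\pi<M_1\le M_2<\infty$ such that the type of $Mf$ is (D) on $(0,M_1)$, (C) on $[M_1,M_2]$, and (B) on $(M_2,\infty)$.

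Suppose $M_1<M_2$, and let $W\le\tilde W$ correspond to these two masses. Both tend to $2$ for each $\sigma>0$. So $Y=\tilde W-W\ge0$ is bounded and tends to zero pointwise. For large $t$ we also have $W+\tilde W\ge3$ on $\sigma\ge1$. The difference solves
$$Y_t=\sigma(\sigma+2)Y_{\sigma\sigma}+\big((W+\tilde W)Y\big)_\sigma.$$

Define
$$g(\sigma)=\begin{cases}\sigma,&\sigma\le1,\\[2pt]\big(\frac{3\sigma}{\sigma+2}\big)^{3/2},&\sigma\ge1,\end{cases}\qquad\qquad\eta=\frac g{\sigma(\sigma+2)}.$$
Then $g$ is $C^1$ and bounded, $\eta$ is positive, decreasing and integrable, and $g''=3\eta'\mathbf 1_{\{\sigma>1\}}$. Integrating by parts,
$$\frac d{dt}\int_0^\infty Y\eta\,d\sigma=\int_0^\infty Y\,\big(W+\tilde W-3\cdot\mathbf 1_{\{\sigma>1\}}\big)\,|\eta'|\,d\sigma\ge0$$
for large $t$. The boundary terms vanish because $g=Y=0$ at $\sigma=0$, and $Y_\sigma,g',\eta\to0$ at infinity.

The integral $\int Y\eta$ is positive because the masses differ, and it is eventually nondecreasing. But it tends to zero by dominated convergence. This contradiction shows that $M_1=M_2=:M_*$. ∎
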